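\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title[$\R$-embeddability and the size of the continuum]{$\R$-embeddability of almost disjoint families and the size of the continuum}
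\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guzm\'an, Hru\v{s}\'ak and Koszmider proved that in the Sacks model, where $\cc=\omega_2$, one can extract from each almost disjoint family of size $\cc$ an $\R$-embeddable subfamily of the same size. We determine all the values of the continuum which are compatible with this principle:
\begin{itemize}
\item In {\sf ZFC} it implies that $\cc$ is regular and is not the successor of a cardinal of countable cofinality.
\item It is consistent with $\cc$ having any value not excluded above.
\end{itemize}
In our models all almost disjoint families of size $\cc$ also have the $\kappa$-controlled $\R$-embedding property for every regular $\kappa<\cc$. It follows that, consistently with arbitrarily large continuum, every Akemann-Doner C*-algebra of density $\cc$ has commutative subalgebras of all infinite densities below $\cc$.
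\end{abstract}

\maketitle

\section{Introduction}

By an \emph{almost disjoint family} we mean an infinite family of infinite subsets of $\N$ whose pairwise intersections are finite. Such a family $\A$ is \emph{$\R$-embeddable} if for some $f:\N\to\R$, called an \emph{embedding}, the limits $\lim_{n\in A}f(n)$ for $A\in\A$ exist and are pairwise distinct (see \cite{HH,GHK}). It has the \emph{$\kappa$-controlled $\R$-embedding property} if for every $\phi:\A\to\R$ one can find $\B\in[\A]^\kappa$ and $f:\N\to\R$ with $\lim_{n\in B}f(n)=\phi(B)$ for all $B\in\B$. Luzin's classical family of size $\omega_1$ (\cite{luzin}) has no uncountable $\R$-embeddable subfamily. Nevertheless, Guzm\'an, Hru\v{s}\'ak and Koszmider proved in \cite{GHK} that the following principle is consistent:
\begin{itemize}
\item[(E)] Every almost disjoint family of size $\cc$ has an $\R$-embeddable subfamily of size $\cc$.
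\end{itemize}
They showed that it holds in the Sacks model, together with the $\omega_1$-controlled $\R$-embedding property for all almost disjoint families of size $\cc$. They also showed in {\sf ZFC} that the $\cc$-controlled property always fails.

The Sacks model satisfies $\cc=\omega_2$, and we know of no earlier model of (E) with a larger continuum. The principle fails in the Cohen model (\cite[Section 4]{GHK}) and under Martin's axiom (\cite[Lemma 2.36]{injective}). The later paper \cite{spheres} studies related separation properties, in particular under the Open Coloring Axiom.

Here we find exactly which values of the continuum are compatible with (E). Our negative results are theorems of {\sf ZFC}:
\begin{itemize}
\item (E) implies that $\cc$ is regular and is not the successor of a cardinal of countable cofinality (Theorem \ref{zfc}).
\item Some almost disjoint family of size $\cc$ is not a union of fewer than $\cc$ many $\R$-embeddable families (Theorem \ref{no-union}). So extraction cannot be improved to decomposition.
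\end{itemize}
Our main result says that there are no other restrictions on $\cc$ (Theorem \ref{main}). Over a model of {\sf GCH}, for any uncountable regular $\aleph_\alpha$ which is not the successor of a cardinal of countable cofinality, one can force simultaneously that:
\begin{itemize}
\item $\cc=\aleph_\alpha$ and (E) holds,
\item every almost disjoint family of size $\cc$ has the $\kappa$-controlled $\R$-embedding property for every regular $\kappa<\cc$.
\end{itemize}
For example, $\cc$ can be $\omega_3$, $\aleph_{\omega+2}$, $\aleph_{\omega_1+1}$ or weakly inaccessible, but it cannot be $\aleph_{\omega+1}$ or $\aleph_{\omega_2}$. The controlled property passes to smaller cardinals, so we get it for all $\kappa<\cc$, which is optimal, with one exception. If $\cc=\kappa^+$ and $\kappa$ is singular of uncountable cofinality, we do not know whether (E) is compatible with the $\kappa$-controlled property for all families of size $\cc$.

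The models come from a finite support iteration of $\sigma$-centered forcings, arranged along an increasing sequence of tree orders on the future continuum. At each stage, the parts of the forcing lying on different branches are mutually generic over their common part. When $\cc$ is to be the successor of a regular cardinal, the iteration is followed by a collapse.

Several ingredients have precedents. The trees are a version of Todorcevic's subadditive colorings (\cite{walks}). Compatible projections between subforcings, and the use of Laver forcing with a filter to preserve them, come from the theory of template iterations of Shelah and Brendle (\cite{shelah-templates,brendle}). Another property of the Sacks model, the covering of the plane by fewer than $\cc$ continuous functions and their inverses, is known to be consistent with large continuum (see Abraham and Geschke \cite{AG}). Our {\sf ZFC} example combines the use of pairs of finite sequences in \cite[Section 3]{GHK} with the idea of Stepr\=ans's Luzin gap described in \cite[Section 3.1]{spheres}.

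The paper is organized as follows. Section 2 contains preliminaries on embeddings, product forcing and trees. Section 3 contains the {\sf ZFC} results. In Section 4 we develop the iteration technique, and in Section 5 we prove the main theorem. Section 6 gives the application to C*-algebras.

We follow the notation of \cite{jech}. We view $2^\omega$ as a subset of $\R$, and $\Cl$ is the countable family of its clopen subsets. Compact subsets of $2^\omega$ are coded by trees and are reinterpreted in larger models; inclusion and disjointness of such sets are absolute. A set $W$ \emph{splits} $K$ if both $K\cap W$ and $K\setminus W$ are nonempty. For a set of ordinals $C$, $\acc(C)$ is the set of nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$. Names for reals are always taken to be nice names.

\section{Preliminaries}

\subsection{Two ways of obtaining embeddings}

For $f:\N\to2^\omega$ and an infinite $A\subseteq\N$, let $K_f(A)$ be the set of accumulation points of the sequence $(f(n))_{n\in A}$. It is a nonempty compact set.

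\begin{lemma}\label{embedding}
Let $\A$ be an almost disjoint family of regular uncountable size $\lambda$, let $f:\N\to2^\omega$ and let $W_n\in\Cl$ for $n\in\omega$. Suppose that for all distinct $A,A'\in\A$:
\begin{enumerate}
\item only finitely many $W_n$ split $K_f(A)$,
\item infinitely many $W_n$ include $K_f(A)$ and miss $K_f(A')$.
\end{enumerate}
Then some $\B\in[\A]^\lambda$ has an embedding with values in $2^\omega$.
\end{lemma}

\begin{proof}
Find $m$ and $\B\in[\A]^\lambda$ such that no $W_n$ with $n\geq m$ splits $K_f(A)$ for $A\in\B$. Define a continuous $\Phi:2^\omega\to2^\omega$ by $\Phi(x)(n)=1$ if and only if $x\in W_{m+n}$. It is constant on each $K_f(A)$ for $A\in\B$, so by compactness $\Phi\circ f$ converges along $A$ to this constant. By (2) the constants are distinct.
\end{proof}

Let $Z_0$ be the countable set of all pairs $(g,m)$ where $g:2^\omega\to\Q$ is locally constant and $m\in\N$.

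\begin{lemma}\label{control}
Let $f:\N\to2^\omega$ be an embedding of $\B$ and let $\phi:\B\to\R$. There is $\U\subseteq\wp(Z_0)$ with the finite intersection property such that the following holds in any larger model. If some $z\in Z_0^\omega$ is eventually in each member of $\U$, then there is $f':\N\to\R$ with $\lim_{k\in B}f'(k)=\phi(B)$ for all $B\in\B$.
\end{lemma}

\begin{proof}
Let $\U$ consist of the following sets, for $B\in\B$ and $l\geq1$:
$$\{(g,m)\in Z_0\mid m\geq l\text{ and }|g(f(k))-\phi(B)|<1/l\text{ for all }k\in B\setminus m\}.$$
The points $\lim_{k\in B}f(k)$ are distinct, so a locally constant $g$ can take arbitrary rational values at finitely many of them. This gives the finite intersection property. If $z(n)=(g_n,m_n)$ is as in the statement, then $m_n\to\infty$. Passing to a subsequence we may assume that $(m_n)$ is strictly increasing. Put $f'(k)=g_n(f(k))$ for $m_n\leq k<m_{n+1}$.
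\end{proof}

\subsection{Thin families}

We say that $O\subseteq\Cl$ \emph{captures} a compact set $K$ if $K\subseteq W$ for some $W\in O$.

\begin{definition}
For $\OO\subseteq\wp(\Cl)$, let $\K(\OO)$ be the collection of nonempty compact sets captured by every $O\in\OO$. We use the same definition, with the same $\OO$, in larger models. We call $\OO$ \emph{thin} if $\PP\times\PP'\Vdash\dot K\cap\dot K'=\emptyset$ whenever $\PP,\PP'$ are forcing notions, $\PP\Vdash\dot K\in\K(\OO)$ and $\PP'\Vdash\dot K'\in\K(\OO)$.
\end{definition}

If $\dot K$ is a $\PP$-name for a compact set and $p\in\PP$, put
$$O(p,\dot K)=\{W\in\Cl\mid\text{some }q\leq p\text{ forces }\dot K\cap W=\emptyset\}.$$
Two compact sets are disjoint exactly when some clopen set includes one and misses the other. Hence, for a $\PP'$-name $\dot K'$ for a compact set,
\begin{equation}\tag{$*$}
\PP\times\PP'\Vdash\dot K\cap\dot K'=\emptyset\iff\forall p\in\PP\ \ \PP'\Vdash\text{``$O(p,\dot K)$ captures $\dot K'$''}.
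\end{equation}

\begin{lemma}\label{thin}
Let $\lambda>\cc$ be regular and let $J$ be a set partitioned into blocks. For $x\in J$ let $\dot K_x$ be a $\PP_x$-name for a nonempty compact set. Suppose that $\PP_x\times\PP_y\Vdash\dot K_x\cap\dot K_y=\emptyset$ whenever $x$ and $y$ lie in different blocks. Then there is a thin $\OO$ such that $\PP_x\Vdash\dot K_x\in\K(\OO)$ for all $x$ outside fewer than $\lambda$ blocks.
\end{lemma}

\begin{proof}
Let $\OO$ consist of those $O\subseteq\Cl$ for which $\PP_x\Vdash$ ``$O$ captures $\dot K_x$'' for all $x$ outside fewer than $\lambda$ blocks. As $|\OO|\leq\cc<\lambda$ and $\lambda$ is regular, only thinness needs proof. By $(*)$ we have $O(p,\dot K_x)\in\OO$ for all $x\in J$ and $p\in\PP_x$.

Suppose that $\PP\Vdash\dot K\in\K(\OO)$ and $\PP'\Vdash\dot K'\in\K(\OO)$. By $(*)$, $\PP_x\times\PP$ forces $\dot K_x\cap\dot K=\emptyset$ for every $x\in J$. Applying $(*)$ with the factors interchanged, we get $O(p,\dot K)\in\OO$ for every $p\in\PP$. So $\PP'$ forces that all these sets capture $\dot K'$. By $(*)$ once more, $\PP\times\PP'\Vdash\dot K\cap\dot K'=\emptyset$.
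\end{proof}

\begin{lemma}\label{types}
Let $\lambda>2^{\cc}$ be regular. For $\alpha<\lambda$ let $\dot A_\alpha$ be a $\PP_\alpha$-name for an infinite subset of $\N$. Suppose that for $\alpha\neq\beta$ the product $\PP_\alpha\times\PP_\beta$ is c.c.c.\ and forces that $\dot A_\alpha\cap\dot A_\beta$ is finite. Then there are $I\in[\lambda]^\lambda$, $f:\N\to2^\omega$ and a thin $\OO$ such that $\PP_\alpha\Vdash K_f(\dot A_\alpha)\in\K(\OO)$ for all $\alpha\in I$.
\end{lemma}

\begin{proof}
Assign to each $\alpha$ the two sets
$$\{(f,O(p,K_f(\dot A_\alpha)))\mid f:\N\to2^\omega,\ p\in\PP_\alpha\},$$
$$\{(f,O)\mid f:\N\to2^\omega,\ \PP_\alpha\Vdash\text{``$O$ captures $K_f(\dot A_\alpha)$''}\}.$$
There are at most $2^\cc$ possibilities, so the assignment is constant on some $J\in[\lambda]^\lambda$.

Fix distinct $\alpha,\beta\in J$. Choose a maximal antichain $\{(p_m,q_m)\mid m\in\omega\}$ of $\PP_\alpha\times\PP_\beta$ such that $(p_m,q_m)\Vdash\dot A_\alpha\cap\dot A_\beta\subseteq n_m$ for some $n_m\in\N$. Put $U_m=\{k\mid p_m\not\Vdash k\notin\dot A_\alpha\}$. Then $p_m\Vdash\dot A_\alpha\subseteq U_m$ and $q_m\Vdash\dot A_\beta\cap U_m\subseteq n_m$. Define $f(k)(m)=1$ if and only if $k\in U_m$. It follows that
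$$\PP_\alpha\times\PP_\beta\Vdash K_f(\dot A_\alpha)\cap K_f(\dot A_\beta)=\emptyset.$$
By $(*)$ and the choice of $J$, the same $f$ works for every pair of distinct elements of $J$. Now apply Lemma \ref{thin} with singletons as blocks.
\end{proof}

Given $\OO\subseteq\wp(\Cl)$, let $\F(\OO)$ be the family of all $U\subseteq\Cl$ for which the collapse $\OO^{<\omega}$ forces the following:
\begin{quote}
there is a finite $\mathcal L\subseteq\K(\OO)$ such that $U$ contains every clopen set which splits no member of $\mathcal L$.
\end{quote}

\begin{lemma}\label{filter}
Let $M$ be a transitive model of {\sf ZFC} containing $\OO$.
\begin{enumerate}
\item The statement $U\in\F(\OO)$ is absolute between $M$ and its generic extensions.
\item $\F(\OO)$ is a proper filter on $\Cl$. For each $K\in\K(\OO)$ it contains the set $\{W\in\Cl\mid W\text{ does not split }K\}$.
\item Suppose that $\OO$ is thin in $M$, that $M_0,M_1$ are mutually generic extensions of $M$, and that $K_j\in\K(\OO)\cap M_j$ and $U_j\in\F(\OO)\cap M_j$ for $j<2$. Then some $W\in U_0\cap U_1$ includes $K_0$ and misses $K_1$.
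\end{enumerate}
\end{lemma}

\begin{proof}
Once $\OO$ is countable, the displayed statement is $\Sigma^1_1$ in $U$ and an enumeration of $\OO$. So (1) follows from Mostowski's absoluteness theorem and the homogeneity of the collapse. For (2), note that witnesses can be united and that the empty set splits nothing.

For (3), add mutually generic collapses $g_0,g_1$ over the model generated by $M_0$ and $M_1$. Then $M_0[g_0]$ and $M_1[g_1]$ are mutually generic over $M$. Choose a witness $\mathcal L_j\in M_j[g_j]$ for $U_j$ with $K_j\in\mathcal L_j$. By thinness, $\bigcup\mathcal L_0$ and $\bigcup\mathcal L_1$ are disjoint compact sets. A clopen $W$ which includes the first and misses the second splits no member of $\mathcal L_0\cup\mathcal L_1$, so it belongs to $U_0\cap U_1$.
\end{proof}

\subsection{Increasing sequences of trees}

We consider cardinals $\theta,\nu,\lambda$ of one of two kinds:
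\begin{itemize}
\item[(I)] $\lambda=\nu$ is inaccessible and $\theta=\omega_1$,
\item[(II)] $\nu$ is singular, $\theta=\cf(\nu)>\omega$ and $\lambda=\nu^+$.
\end{itemize}

\begin{lemma}\label{trees}
Assume {\sf GCH} and {\rm(I)} or {\rm(II)}. In a generic extension preserving {\sf GCH} and all cofinalities there are sets $D_i(\alpha)$, for $i<\theta$ and $\alpha<\lambda$, such that:
\begin{enumerate}
\item $D_i(\alpha)$ is a closed subset of $\alpha+1$ containing $0$ and $\alpha$.
\item If $\gamma\in D_i(\alpha)$, then $D_i(\gamma)=D_i(\alpha)\cap(\gamma+1)$.
\item $D_i(\alpha)\subseteq D_j(\alpha)$ for $i<j$, and $\bigcup_{i<\theta}D_i(\alpha)=\alpha+1$.
\item $|D_i(\alpha)|<\nu$.
\item If $i<\theta$ and $\alpha<\beta_\alpha<\lambda$ for all $\alpha<\lambda$, then there are $t<\lambda$ and $I\in[\lambda]^\lambda$ such that $t<\beta_\alpha$ and $D_i(\beta_\alpha)\cap D_i(\beta_{\alpha'})=D_i(t)$ for all distinct $\alpha,\alpha'\in I$.
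\end{enumerate}
\end{lemma}

\begin{proof}
We first obtain clubs $C_\alpha\subseteq\alpha$ and ordinals $h(\alpha)<\theta$, for limit $\alpha<\lambda$, such that:
\begin{itemize}
\item[(a)] if $\gamma\in\acc(C_\alpha)$, then $C_\gamma=C_\alpha\cap\gamma$ and $h(\gamma)\leq h(\alpha)$,
\item[(b)] for each $i<\theta$ the set $\{\alpha\mid h(\alpha)>i\}$ is stationary.
\end{itemize}

In case (II), Jensen's forcing for $\square_\nu$ preserves {\sf GCH} and cofinalities (see \cite{cummings}). As $\nu$ is singular, we get a coherent sequence with $|C_\alpha|<\nu$ for all $\alpha$. Fix infinite cardinals $(\nu_i)_{i<\theta}$ increasing to $\nu$ and put $h(\alpha)=\min\{i\mid|C_\alpha|\leq\nu_i\}$. Ordinals of cofinality $\nu_i^+$ witness (b).

In case (I), force with initial segments $(C_\alpha,h(\alpha))_{\alpha\leq\delta}$ satisfying (a), where $\delta<\lambda$ is a limit ordinal, ordered by end-extension. This poset has size $\lambda$ and is $\lambda$-strategically closed. Indeed, the good player always puts $h(\delta)=0$ at the top $\delta$ of her move, and chooses $C_\delta$ to end-extend her earlier choices so that $\acc(C_\delta)$ is the set of the tops of her earlier moves. So {\sf GCH} and cofinalities are preserved. Given $i$ and a name for a club, build a decreasing $\omega$-sequence of conditions whose tops interleave with ordinals forced into the club. At the supremum $\delta$ of the tops, let $C_\delta$ have order type $\omega$ and put $h(\delta)=i+1$. This proves (b).

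We now define $D_i(\alpha)$ by recursion on $\alpha$, maintaining (1)--(3) and the requirement that $\acc(C_\alpha)\subseteq D_i(\alpha)$ for limit $\alpha$ and $i\geq h(\alpha)$. Put $D_i(0)=\{0\}$ and $D_i(\alpha+1)=D_i(\alpha)\cup\{\alpha+1\}$. Let $\alpha$ be a limit. For $i<h(\alpha)$ put $D_i(\alpha)=\{0,\alpha\}$. For $i\geq h(\alpha)$ there are two cases.

If $\acc(C_\alpha)$ is unbounded in $\alpha$, put
$$D_i(\alpha)=\{\alpha\}\cup\bigcup\{D_i(\gamma)\mid\gamma\in\acc(C_\alpha)\}.$$
By (a) and the inductive hypothesis, the sets in this union end-extend one another.

Otherwise $\cf(\alpha)=\omega$. Choose $(\alpha_n)_{n\in\omega}$ increasing to $\alpha$ with $\alpha_0=\max(\acc(C_\alpha)\cup\{0\})$. As $\theta$ is regular and uncountable, there is $k$ with $h(\alpha)\leq k<\theta$ such that $\alpha_n\in D_k(\alpha_{n+1})$ for all $n$. Put $D_i(\alpha)=\{\alpha\}\cup D_i(\alpha_0)$ for $h(\alpha)\leq i<k$, and $D_i(\alpha)=\{\alpha\}\cup\bigcup_nD_i(\alpha_n)$ for $i\geq k$.

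In both cases the inductive requirements are preserved. Item (4) is trivial in case (I), while in case (II) induction gives $|D_i(\alpha)|\leq\nu_i$.

For (5), suppose that $h(\alpha)>i$. If $D_i(\beta_\alpha)\cap\alpha$ were unbounded in $\alpha$, then by (1) and (2) so would be $D_i(\alpha)\cap\alpha=\{0\}$. Hence $D_i(\beta_\alpha)\cap\alpha=D_i(t_\alpha)$ for some $t_\alpha<\alpha$. By (b) and the pressing down lemma, $t_\alpha$ has a constant value $t$ on a set $I$ of size $\lambda$. Thin out $I$ so that $\beta_\alpha<\alpha'$ whenever $\alpha<\alpha'$ are in $I$.
\end{proof}

\section{A family with few $\R$-embeddable subfamilies in ZFC}

For $n\in\omega$ let $E_n$ be the set of all pairs $\{u,v\}$ of distinct elements of $(2^{n+1})^{n+1}$ such that $u(l)\rs n=v(l)\rs n$ for the least $l$ with $u(l)\neq v(l)$. The sets $E_n$ are finite, and we identify their union with $\N$. For $x\in(2^\omega)^\omega$ put
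$$x^n=(x(0)\rs(n+1),\dots,x(n)\rs(n+1)),\qquad A_x=\bigcup_{n\in\omega}\{e\in E_n\mid x^n\in e\}.$$
If $S\subseteq(2^\omega)^\omega$, we call $\sigma\in(2^\omega)^{<\omega}$ a \emph{branching node} of $S$ if at least two elements of $S$ extend $\sigma$.

\begin{lemma}\label{branching}
The sets $A_x$ are infinite, and $A_x\cap A_y$ is finite for $x\neq y$. If $\{A_x\mid x\in S\}$ is $\R$-embeddable, then $S$ has only countably many branching nodes.
\end{lemma}

\begin{proof}
Changing the last digit of $x^n(0)$ shows that $A_x$ meets every $E_n$. Let $l$ be least with $x(l)\neq y(l)$. For all large $n$ we have $n\geq l$ and $x(l)\rs n\neq y(l)\rs n$. Then $x^n\neq y^n$ and $\{x^n,y^n\}\notin E_n$, so $A_x\cap A_y\cap E_n=\emptyset$.

Suppose that $f$ is an embedding of $\{A_x\mid x\in S\}$ and that $S$ has uncountably many branching nodes of length $m$. For each such node $\sigma$ choose $x_\sigma,y_\sigma\in S$ extending it, $q\in\Q$ and $n_0\geq m$ such that, for all $n\geq n_0$,
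$$f<q\text{ on }A_{x_\sigma}\cap E_n\quad\text{and}\quad f>q\text{ on }A_{y_\sigma}\cap E_n.$$
There are distinct $\sigma,\tau$ with the same $q$ and $n_0$ such that $\sigma(l)\rs n_0=\tau(l)\rs n_0$ for all $l<m$. Let $n$ be least such that $\sigma(l)(n)\neq\tau(l)(n)$ for some $l<m$. Then $n\geq n_0$. The first coordinate at which $x_\sigma^n$ and $y_\tau^n$ differ is below $m$, and there they differ only in the last digit. So $\{x_\sigma^n,y_\tau^n\}\in A_{x_\sigma}\cap A_{y_\tau}\cap E_n$, a contradiction.
\end{proof}

In the next two proofs we identify $2^\omega$ with the ordinal $\cc$.

\begin{theorem}\label{zfc}
Suppose that $\kappa\leq\cc$ is either singular of uncountable cofinality or the successor of a cardinal of countable cofinality. Then some almost disjoint family of size $\kappa$ has no $\R$-embeddable subfamily of size $\kappa$. In particular, {\rm(E)} implies that $\cc$ is regular and is not the successor of a cardinal of countable cofinality.
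\end{theorem}

\begin{proof}
For $\kappa=\omega_1$ use Luzin's family. In the other cases, by Lemma \ref{branching}, it suffices to find $S\subseteq\cc^\omega$ of size $\kappa$ such that each $S'\subseteq S$ with countably many branching nodes has size less than $\kappa$.

If $\kappa$ is singular of uncountable cofinality, let $(\kappa_\xi)_{\xi<\cf(\kappa)}$ increase to $\kappa$ and put
$$S=\{(\xi,\eta,0,0,\dots)\mid\xi<\cf(\kappa),\ \eta<\kappa_\xi\}.$$
A set $S'$ as above has at most one element starting with $\xi$, for all but countably many $\xi$. So $|S'|<\kappa$.

Now let $\kappa=\rho^+$, where $\rho>\cf(\rho)=\omega$. By a theorem of Shelah (\cite[Chapter II]{shelah-pcf}), there are uncountable regular $\rho_n<\rho$ and a sequence $(x_\alpha)_{\alpha<\kappa}$ which is increasing and cofinal in $\prod_n\rho_n$ modulo finite sets. Put $S=\{x_\alpha\mid\alpha<\kappa\}$. Given $S'$ as above, let $C$ be the countable set of all terms of its branching nodes. Each $x\in S'\setminus C^\omega$ is the only element of $S'$ extending some member of $\rho^{<\omega}$, so there are at most $\rho$ such $x$. All but boundedly many $x_\alpha$ eventually strictly dominate the function $n\mapsto\sup(C\cap\rho_n)$, so $|S\cap C^\omega|\leq\rho$. Hence $|S'|\leq\rho$.

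The last assertion follows because $\cf(\cc)>\omega$.
\end{proof}

\begin{theorem}\label{no-union}
There is an almost disjoint family of size $\cc$ which is not a union of fewer than $\cc$ many $\R$-embeddable families.
\end{theorem}

\begin{proof}
Take $\{A_x\mid x\in\cc^\omega\}$. Given fewer than $\cc$ many $\R$-embeddable subfamilies, Lemma \ref{branching} provides $\xi<\cc$ such that each of them contains at most one $A_x$ with $x(0)=\xi$. There are $\cc$ such $x$.
\end{proof}

\section{Forcing along a tree}

Fix sets $D_i(\alpha)$ as in Lemma \ref{trees}. In this section $D=D_i$ for some $i<\theta$, and $\gamma\tle\beta$ means $\gamma\in D(\beta)$. This is a tree order on $\lambda$.

A \emph{$D$-segment}, or just a segment, is a nonempty $X\subseteq\lambda$ which is closed in the order topology of $\lambda$ and includes $D(\beta)$ for all $\beta\in X$. The set $\lambda$ and the sets $D(\beta)$ are segments, and so are finite unions and intersections of segments. For a segment $X$ put $\beta^X=\max(D(\beta)\cap X)$, so that $D(\beta)\cap X=D(\beta^X)$. If $j\geq i$, then every $D_j$-segment is a $D_i$-segment.

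\begin{definition}
Let $\BB$ be a c.c.c.\ complete Boolean algebra and let $R_\beta\subseteq\BB$ for $\beta<\lambda$. For a segment $X$ let $R[X]$ be the set of finite meets of elements of $\bigcup_{\beta\in X}R_\beta$. We call $(R_\beta)_{\beta<\lambda}$ a \emph{$D$-presentation} of $\BB$ if:
\begin{enumerate}
\item[(P1)] each $R_\beta$ contains $0$ and $1$ and is closed under $\wedge$, and $R_\gamma\subseteq R_\beta$ for $\gamma\tle\beta$,
\item[(P2)] $R[\lambda]$ is dense in $\BB$,
\item[(P3)] for every segment $X$, $\beta<\lambda$ and $b\in R_\beta$ there is $b'\in R_{\beta^X}$ such that $e\wedge b=0\iff e\wedge b'=0$ for all $e\in R[X]$.
\end{enumerate}
A \emph{$D$-system} is an algebra with a $D$-presentation consisting of complete subalgebras.
\end{definition}

Given a presentation, let $\BB_X$ be the set of suprema of subsets of $R[X]$.

\begin{lemma}\label{presentation}
Given a $D$-presentation of $\BB$, let $X$ and $Y$ be segments.
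\begin{enumerate}
\item $\BB_X$ is a complete subalgebra of $\BB$.
\item If $\pi_X(b)$ denotes the least element of $\BB_X$ above $b$, then $\pi_X[\BB_Y]\subseteq\BB_{X\cap Y}$.
\item For $j\geq i$ the algebras $(\BB_{D_j(\beta)})_{\beta<\lambda}$ form a $D_j$-system, which assigns the same algebra $\BB_X$ to each $D_j$-segment $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for each $d\in R[Y]$ there is $d'\in R[X\cap Y]$ which meets the same elements of $R[X]$ as $d$ does. Write $d=d_0\wedge b_1\wedge\dots\wedge b_m$ with $d_0\in R[X\cap Y]$, $b_l\in R_{\beta_l}$ and $\beta_l\in Y$, and argue by induction on $m$. Apply (P3) to $b_m$ and the segment $X'=X\cup\bigcup_{1\leq l<m}D(\beta_l)$. It allows us to replace $b_m$ by some $b'\in R_\gamma$, where $\gamma=\beta_m^{X'}\in Y$. If $\gamma\in X$, absorb $b'$ into $d_0$. Otherwise $\gamma\tle\beta_l$ for some $l<m$, and we absorb $b'$ into $b_l$. This proves the claim.

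For (1) it is enough to check closure under complements. Let $S\subseteq R[X]$, and let $S^\perp$ be the set of elements of $R[X]$ disjoint from all members of $S$. Suppose that $d\in R[\lambda]$ is disjoint from all members of $S\cup S^\perp$, and take $d'$ from the claim. Then $d'\in S^\perp$, so $d'\wedge d=0$, so $d'\wedge d'=0$, and hence $d=0$. By (P2), $\bigvee S^\perp$ is the complement of $\bigvee S$.

Since $R[X]$ is dense in $\BB_X$, the element $d'$ of the claim equals $\pi_X(d)$. As $\pi_X$ preserves suprema, (2) follows.

In (3), conditions (P1) and (P2) are clear. For a $D_j$-segment $X$, the new set of finite meets lies between $R[X]$ and $\BB_X$. So it gives the same algebra $\BB_X$, and (P3) holds with $b'=\pi_X(b)$ by (2).
\end{proof}

Thus every presentation generates a system, and every $D_i$-system can be viewed as a $D_j$-system for $j\geq i$. We denote a system by the same letter as its algebra, and abbreviate the subscript $D(\beta)$ to $\beta$. For a generic $G\subseteq\BB$ put $G_X=G\cap\BB_X$. If $t\in X$, the quotient $\BB_X/G_t$ is the poset $\{b\in\BB_X\mid\pi_t(b)\in G_t\}$ of $V[G_t]$.

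\begin{lemma}\label{mutual}
Suppose that $X,Y$ are segments with $X\cap Y=D(t)$. In $V[G_t]$ the map $(a,b)\mapsto a\wedge b$ is a dense embedding of $\BB_X/G_t\times\BB_Y/G_t$ into $\BB_{X\cup Y}/G_t$. So this product is c.c.c., and $V[G_X]$ and $V[G_Y]$ are mutually generic over $V[G_t]$.
\end{lemma}

\begin{proof}
For $a\in\BB_X$ and $b\in\BB_Y$, Lemma \ref{presentation} gives $\pi_X(b)=\pi_t(b)$. Therefore
$$\pi_t(a\wedge b)=\pi_t(a\wedge\pi_X(b))=\pi_t(a)\wedge\pi_t(b).$$
So the map is well defined and preserves order and incompatibility. Its range is dense because the meets $a\wedge b$ are dense in $\BB_{X\cup Y}$.
\end{proof}

A system $\BB'$ \emph{extends} a system $\BB$ if $\BB$ is a complete subalgebra of $\BB'$ and, for every segment $X$, we have $\BB_X\subseteq\BB'_X$ and $\pi'_X\rs\BB=\pi_X$. This relation is transitive, and it persists when $D_i$ is replaced by $D_j$ for $j\geq i$.

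\begin{lemma}\label{limit}
Let $(\BB^\zeta)_{\zeta<\delta}$ be $D$-systems, each extending the earlier ones, and suppose that the completion $\BB$ of their union is c.c.c. Then $\BB$ carries a $D$-system extending all of them, in which $\bigcup_\zeta\BB^\zeta_X$ is dense in $\BB_X$ for each segment $X$.
\end{lemma}

\begin{proof}
Put $R_\beta=\bigcup_\zeta\BB^\zeta_\beta$. Conditions (P1) and (P2) are clear. If $b\in\BB^\zeta$ and $e\in R[X]$, then $e\in\BB^\xi_X$ for some $\xi\geq\zeta$, and $\pi^\xi_X(b)=\pi^\zeta_X(b)$. So $e$ meets $b$ if and only if it meets $\pi^\zeta_X(b)$. This gives (P3) and shows that $\pi_X(b)=\pi^\zeta_X(b)$.
\end{proof}

The successor steps use a version of Laver forcing with a filter, in which each requirement comes from a single branch of the tree.

\begin{proposition}\label{step}
Let $\BB$ be a $D$-system, $t<\lambda$, $Z$ a countable set and $\dot\F$ a $\BB$-name for a proper filter on $Z$. Suppose that
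\begin{equation}\tag{$**$}
\bv{\dot U\in\dot\F}\in\BB_\beta\ \text{ whenever $t\tle\beta$ and $\dot U$ is a $\BB_\beta$-name for a subset of $Z$.}
\end{equation}
In $V[G]$ call $U\in\F$ \emph{local} if $U\in V[G_\beta]$ for some $\beta$ with $t\tle\beta$. There is a $D$-system $\BB'$ extending $\BB$, whose algebra is the completion of $\BB*\dot\LL$ for a $\sigma$-centered $\LL$, such that:
\begin{enumerate}
\item for each segment $X$ we have $|\BB'_X|\leq|\BB_X|^\omega$, and $\BB'_X=\BB_X$ if $t\notin X$,
\item $\LL$ adds $z\in Z^\omega$ which is eventually in every local $U\in\F$,
\item if $S\in V[G]$ meets every finite intersection of local members of $\F$, then $z(n)\in S$ for infinitely many $n$.
\end{enumerate}
If $\F$ consists of infinite sets, then $z\notin V[G]$.
\end{proposition}

\begin{proof}
In $V[G]$ consider the functions from $Z^{<\omega}$ to $\F$ which belong to some $V[G_\beta]$ with $t\tle\beta$. Let $\mathcal H$ be the set of pointwise intersections of finitely many such functions. Let $\LL=Z^{<\omega}\times\mathcal H$, where $(s',H')\leq(s,H)$ if
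\begin{itemize}
\item $s\subseteq s'$ and $H'(u)\subseteq H(u)$ for all $u\in Z^{<\omega}$,
\item $s'(n)\in H(s'\rs n)$ whenever $|s|\leq n<|s'|$.
\end{itemize}
Conditions with the same stem form a centered set. Let $z$ be the union of the stems in the generic filter. Items (2), (3) and the last assertion are immediate density arguments.

Let $\BB'$ be the completion of $\BB*\dot\LL$. We write conditions as triples $p=(b,s,\dot H)$ with $s\in Z^{<\omega}$, and interpret a triple with $b=0$ as $0$. For $u\supseteq s$ put
$$p(u)=b\wedge\bv{u(n)\in\dot H(u\rs n)\text{ whenever }|s|\leq n<|u|}.$$
Conditions with incomparable stems are disjoint, and for $u\supseteq s$
\begin{equation}\tag{$\dagger$}
p\wedge(a,u,\dot H')=(a\wedge p(u),u,\dot H\cap\dot H').
\end{equation}
We identify $b\in\BB$ with $(b,\emptyset,Z)$, where $Z$ stands for the constant function.

If $t\not\tle\beta$, put $R_\beta=\BB_\beta$. If $t\tle\beta$, let $R_\beta$ consist of all $(b,s,\dot H)$ where $b\in\BB_\beta$ and $\dot H$ is a $\BB_\beta$-name forced by $1$ to have all its values in $\dot\F$. Then (P1) follows from $(\dagger)$. By $(**)$, replacing with $Z$ those values of a $\BB_\beta$-name $\dot H$ which are not in $\dot\F$ produces again a $\BB_\beta$-name. Together with (P2) for $\BB$, this gives (P2).

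Fix a segment $X$. Every $e\in R[X]$ has the form $(a,u,\dot H')$, where $a\in\BB_X$ and $\dot H'$ is a $\BB_X$-name. If $t\notin X$, then $R[X]\subseteq\BB_X$. Consequently,
\begin{equation}\tag{$\ddagger$}
e\wedge b=0\iff e\wedge\pi_X(b)=0\quad\text{for all }b\in\BB\text{ and }e\in R[X].
\end{equation}

We verify (P3) for $p\in R_\beta$. Put $\gamma=\beta^X$ and recall that $\pi_X[\BB_\beta]\subseteq\BB_\gamma$. If $t\not\tle\beta$, then $\pi_X(p)$ works by $(\ddagger)$. So let $t\tle\beta$ and $p=(b,s,\dot H)$. If $t\notin X$, then $\pi_X(b)$ works, since an element of $\BB_X$ meets $p$ if and only if it meets $b$.

The remaining case is $t\in X$, so that $t\tle\gamma$. Define a $\BB_\gamma$-name $\dot H^*$ by $\dot H^*(u)=Z$ for $u\not\supseteq s$ and
$$\bv{k\in\dot H^*(u)}=\pi_X(p(u^\frown k))\vee-\pi_X(p(u))\quad\text{for }u\supseteq s\text{ and }k\in Z.$$
Let $u\supseteq s$. Since $p(u)\wedge\bv{k\in\dot H(u)}=p(u^\frown k)$, the element $p(u)$ forces $\dot H(u)\subseteq\dot H^*(u)$. So $p(u)\leq\bv{\dot H^*(u)\in\dot\F}$. This Boolean value is in $\BB_\gamma$ by $(**)$, so it is above $\pi_X(p(u))$. The complement of $\pi_X(p(u))$ forces $\dot H^*(u)=Z$. Hence $1$ forces $\dot H^*(u)\in\dot\F$, and
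$$p^*=(\pi_X(b),s,\dot H^*)\in R_\gamma.$$
Induction on the length of $u\supseteq s$ gives $p^*(u)=\pi_X(p(u))$.

Let $e\in R[X]$. Both $p$ and $p^*$ are below $(1,s,Z)\in R[X]$. Replacing $e$ with $e\wedge(1,s,Z)$, we may assume that $e=(a,u,\dot H')$ with $u\supseteq s$ and $a\in\BB_X$. By $(\dagger)$,
$$e\wedge p=0\iff a\wedge p(u)=0\iff a\wedge\pi_X(p(u))=0\iff e\wedge p^*=0.$$
This proves (P3).

The system generated by this presentation extends $\BB$ by $(\ddagger)$. Item (1) follows from the description of $R[X]$ and the countable chain condition.
\end{proof}

\section{$\R$-embeddability with large continuum}

Until Theorem \ref{main}, assume {\sf GCH} and (I) or (II), and fix the sets given by Lemma \ref{trees}. Note that $\nu$ is a strong limit cardinal, $\theta<\nu$ and $\theta\leq\cf(\nu)$.

Let $D=D_i$ and $t<\lambda$. Two nodes $\beta,\beta'$ strictly above $t$ in the order $\tle$ lie in the same \emph{cone over $t$} if $D(\beta)\cap D(\beta')\neq D(t)$. This is an equivalence relation.

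\begin{lemma}\label{task}
Let $\BB$ be a $D$-system extending a $D$-system $\BB^*$, and let $|\BB_t|<\nu$. Let $\dot\OO$ be a $\BB^*_t$-name for a family which is thin in $V[G^*_t]$. One application of Proposition \ref{step} to $\BB$ at $t$ adds clopen sets $(W_n)_{n\in\omega}$ with the following property. After discarding fewer than $\lambda$ cones over $t$, whenever $\beta,\beta'$ lie in the remaining cones, $K\in\K(\OO)\cap V[G^*_\beta]$ and $K'\in\K(\OO)\cap V[G^*_{\beta'}]$, we have:
\begin{enumerate}
\item only finitely many $W_n$ split $K$,
\item if $\beta$ and $\beta'$ lie in different cones, then infinitely many $W_n$ include $K$ and miss $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $\OO$ need not be thin in $V[G_t]$, so we first replace it. Work in $V[G_t]$, where $\cc<\lambda$. Let $J$ be the set of pairs $x=(\beta,\dot K)$ such that $\beta$ is strictly above $t$, $\dot K$ is a $\BB^*_\beta$-name for a compact set, and $b_x=\bv{\dot K\in\K(\dot\OO)}$ satisfies $\pi_t(b_x)\in G_t$. Let $\PP_x$ be the part of $\BB_\beta/G_t$ below $b_x$. Partition $J$ into blocks according to the cone of $\beta$.

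Let $x=(\beta,\dot K)$ and $y=(\beta',\dot K')$ lie in different blocks. By Lemma \ref{mutual} for $\BB^*$ and the thinness of $\OO$, the element $b_x\wedge b_y$ forces $\dot K\cap\dot K'=\emptyset$. By Lemma \ref{mutual} for $\BB$, so does $\PP_x\times\PP_y$. Lemma \ref{thin} now gives $\OO'$, thin in $V[G_t]$, such that
$$\K(\OO)\cap V[G^*_\beta]\subseteq\K(\OO')$$
for all $\beta$ in the cones over $t$, apart from fewer than $\lambda$ cones. These are the cones that we discard.

Apply Proposition \ref{step} with $Z=\Cl$ and the filter $\F(\OO')$ of $V[G]$, and put $W_n=z(n)$. Condition $(**)$ holds by Lemma \ref{filter}(1), as $\OO'\in V[G_t]$. Item (1) follows from Lemma \ref{filter}(2) and Proposition \ref{step}(2).

For (2), take finitely many $U_l\in\F(\OO')\cap V[G_{\beta_l}]$ with $t\tle\beta_l$. Let $X$ be the union of $D(\beta)$ and those $D(\beta_l)$ for which $\beta_l$ is in the cone of $\beta$. Let $Y$ be the union of $D(\beta')$ and the other $D(\beta_l)$. Then $X\cap Y=D(t)$, so $V[G_X]$ and $V[G_Y]$ are mutually generic over $V[G_t]$. The first model contains $K$ and the intersection of the first group of the sets $U_l$. The second contains $K'$ and the intersection of the second group. By Lemma \ref{filter}(3), some $W\in\bigcap_lU_l$ includes $K$ and misses $K'$. Now use Proposition \ref{step}(3).
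\end{proof}

\begin{theorem}\label{ccc}
There is a c.c.c.\ forcing which forces that $\cc=\lambda$, that {\rm(E)} holds, and that every almost disjoint family of size $\cc$ has the $\kappa$-controlled $\R$-embedding property for all $\kappa<\nu$.
\end{theorem}

\begin{proof}
We construct $D_i$-systems $\BB^i$ for $i<\theta$, starting with $\BB^0=\{0,1\}$. We write $\BB^i_\beta$ for $\BB^i_{D_i(\beta)}$, and $G^i_\beta$ for the trace of the generic filter on it. Given $\BB^i$, a \emph{task at $t$} is a pair of one of two kinds, where we take one name from each class of names forced to be equal:
\begin{itemize}
\item[(A)] $(t,\dot\OO)$, where $\dot\OO$ is a $\BB^i_t$-name for a family which is thin in $V[G^i_t]$,
\item[(B)] $(t,\dot\U)$, where $\dot\U$ is a $\BB^i_t$-name for a family of subsets of $Z_0$ with the finite intersection property.
\end{itemize}
Well-order the tasks at all $t<\lambda$ and perform them one after another, obtaining a chain of $D_i$-systems. For a task of kind (A), apply Lemma \ref{task} to the current system with $\BB^*=\BB^i$. For a task of kind (B), apply Proposition \ref{step} at $t$ to the filter generated by $\U$; it satisfies $(**)$ since $\U\in V[G_t]$. At limit steps use Lemma \ref{limit}.

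Let $\BB^{i+1}$ be the resulting system, viewed as a $D_{i+1}$-system. For limit $j<\theta$, view all $\BB^i$ with $i<j$ as $D_j$-systems and apply Lemma \ref{limit}. Finally, let $\BB$ be the completion of $\bigcup_{i<\theta}\BB^i$. The whole chain is a finite support iteration of c.c.c.\ forcings, so all these algebras are c.c.c.

\smallskip
\emph{Cardinalities.} We check by induction on $i$ that if $X$ is a $D_i$-segment and $|X|<\nu$, then the algebras assigned to $X$ by $\BB^i$ and by all the systems built during stage $i$ have size less than $\nu$. In particular, Lemma \ref{task} is always applicable.

Suppose that $|\BB^i_X|<\nu$ and put $\mu=2^{|\BB^i_X|^\omega+|X|}$. Then $\mu=\mu^\omega<\nu$, and there are at most $\mu$ tasks at nodes of $X$. By Proposition \ref{step}(1) and Lemma \ref{limit}, the algebra assigned to $X$ changes only at these tasks and at limits of them. So its size stays at most $\mu$ throughout stage $i$. At a limit $i<\theta$ the bound persists because $i<\cf(\nu)$.

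There are $\lambda$ tasks altogether and $\lambda^\omega=\lambda$, so $|\BB|\leq\lambda$. At each node one of the tasks uses the cofinite filter and adds a new real. Hence $\BB\Vdash\cc=\lambda$.

\smallskip
\emph{Location of names.} We have $\BB^i_\gamma\subseteq\BB^j_\beta$ whenever $i\leq j$ and $\gamma\in D_j(\beta)$. By the c.c.c., a countable subset of $\BB$ lies in some $\BB^i$, and by (P2) it is generated by countably many of the algebras $\BB^i_\gamma$. By Lemma \ref{trees}(3), for every sufficiently large $\beta$ it is therefore included in $\BB^j_\beta$ for some $j<\theta$. In particular, this applies to the Boolean values in a name for a real.

\smallskip
\emph{The principle} (E). Suppose that $1$ forces that $(\dot A_\alpha)_{\alpha<\lambda}$ is an injective enumeration of an almost disjoint family. Passing to a subsequence, we may assume that there are a single $i<\theta$ and ordinals $\beta_\alpha>\alpha$ such that each $\dot A_\alpha$ is a $\BB^i_{\beta_\alpha}$-name. Take $t$ and $I$ from Lemma \ref{trees}(5). The nodes $\beta_\alpha$ for $\alpha\in I$ lie in distinct cones over $t$.

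In $V[G^i_t]$ we have $2^\cc<\lambda$, because $|\BB^i_t|<\nu$. By Lemma \ref{mutual}, the posets $\BB^i_{\beta_\alpha}/G^i_t$ and the names $\dot A_\alpha$, for $\alpha\in I$, satisfy the hypothesis of Lemma \ref{types}. So in $V[G^i_t]$ there are $I'\in[I]^\lambda$, $f:\N\to2^\omega$ and a thin $\OO$ such that
$$K_f(A_\alpha)\in\K(\OO)\cap V[G^i_{\beta_\alpha}]\quad\text{for all }\alpha\in I'.$$
The family $\OO$ is the value of a name occurring in a task of kind (A) at $t$ during stage $i$. Let $(W_n)_{n\in\omega}$ be the sequence added by this task. By Lemma \ref{task}, after removing fewer than $\lambda$ elements from $I'$, the family $\{A_\alpha\mid\alpha\in I'\}$ satisfies the hypothesis of Lemma \ref{embedding}. So it has a subfamily of size $\lambda$ with an embedding into $2^\omega$.

\smallskip
\emph{The controlled property.} It suffices to consider regular $\kappa$ with $\theta<\kappa<\nu$. In $V[G]$ let $\A$ be an almost disjoint family of size $\lambda$ and let $\phi:\A\to\R$. By what we have just proved, there are distinct $A_\alpha\in\A$ for $\alpha<\kappa$ which form a family with an embedding $f$ into $2^\omega$. In $V$ choose names $\dot f$ and $(\dot A_\alpha,\dot y_\alpha)_{\alpha<\kappa}$ for $f$ and $(A_\alpha,\phi(A_\alpha))_{\alpha<\kappa}$.

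Since $\kappa<\lambda$, there is a single $t<\lambda$ such that each triple $(\dot f,\dot A_\alpha,\dot y_\alpha)$ consists of $\BB^{i_\alpha}_t$-names for some $i_\alpha<\theta$. In $V$ find $I\in[\kappa]^\kappa$ on which $i_\alpha$ has a constant value $i$. Then $f$, the family $\B=\{A_\alpha\mid\alpha\in I\}$ and $\phi\rs\B$ belong to $V[G^i_t]$. Apply Lemma \ref{control} in this model. The resulting family $\U$ occurs in a task of kind (B), which adds a sequence that is eventually in each member of $\U$. So there is $f':\N\to\R$ converging to $\phi(B)$ along every $B\in\B$.
\end{proof}

\begin{theorem}\label{main}
Assume {\sf GCH}. Let $\aleph_\alpha$ be an uncountable regular cardinal which is not the successor of a cardinal of countable cofinality. There is a generic extension, preserving the cardinals below $\aleph_\alpha$ and their cofinalities, in which:
\begin{enumerate}
\item $\cc=\aleph_\alpha$,
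\item every almost disjoint family of size $\cc$ has an $\R$-embeddable subfamily of size $\cc$,
\item every almost disjoint family of size $\cc$ has the $\kappa$-controlled $\R$-embedding property for every regular $\kappa<\cc$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\aleph_\alpha$ is a limit cardinal, it is inaccessible and we are in case (I). If it is the successor of a singular cardinal, we are in case (II). In both cases apply Lemma \ref{trees} and Theorem \ref{ccc} with $\lambda=\aleph_\alpha$.

It remains to consider $\aleph_\alpha=\kappa^+$ with $\kappa$ regular and uncountable. Let $\nu>\kappa$ be a cardinal of cofinality $\kappa$, and put $\theta=\kappa$ and $\lambda=\nu^+$. We may assume that the conclusion of Lemma \ref{trees} holds in $V$. Let $\BB$ be given by Theorem \ref{ccc}, and let $\PP=\mathrm{Col}(\kappa,\nu)^V$. This poset is ${<}\kappa$-closed and has size $\nu^{<\kappa}=\nu$. Let $G\times H$ be generic for $\BB\times\PP$.

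In $V[H]$ the cardinals up to $\kappa$ and their cofinalities are preserved, and $\lambda=\kappa^+$. By Easton's lemma (see \cite{cummings}), $\BB$ is c.c.c.\ in $V[H]$, and $\PP$ adds no reals to $V[G]$. So $\cc=\lambda=\kappa^+$ in $V[G][H]$.

In this model let $\A$ be an almost disjoint family of size $\lambda$ and let $\phi:\A\to\R$. The elements of the graph of $\phi$ belong to $V[G]$. Since $|\PP|<\lambda$, a single condition in $H$ forces $\lambda$ many of them into this graph. So there is $\A'\in[\A]^\lambda$ such that $\A'$ and $\phi\rs\A'$ belong to $V[G]$. In $V[G]$ the family $\A'$ has an $\R$-embeddable subfamily of size $\lambda$. As $\kappa<\nu$, it also has a subfamily of size $\kappa$ on which $\phi$ is given by the limits of a single sequence. These subfamilies keep their sizes in $V[G][H]$, which proves (2) and (3).
\end{proof}

\section{An application: commutative subalgebras of Akemann-Doner C*-algebras}

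For $r\in\R$ let $p_r$ be the orthogonal projection of $\mathbb C^2$ onto the span of $(\sin r,\cos r)$. Let $\A$ be an almost disjoint family and $\phi:\A\to[0,2\pi)$. For $A\in\A$ let $P_A\in\ell_\infty(M_2)$ be equal to $p_{\phi(A)}$ on $A$ and to $0$ elsewhere. The algebra $AD(\A,\phi)$ of Akemann and Doner (\cite{AD}) is the C*-algebra generated by $c_0(M_2)$ and $\{P_A\mid A\in\A\}$. Its density is $|\A|$.

Bice and Koszmider (\cite{BK}) showed in {\sf ZFC} that such an algebra of density $\omega_1$ may have no nonseparable commutative subalgebra. By \cite[Section 6]{GHK}, there is in {\sf ZFC} one of density $\cc$ with no commutative subalgebra of density $\cc$, while in the Sacks model each one of density $\cc$ has a nonseparable commutative subalgebra. The next theorem shows that the former restriction can be the only one, however large the continuum is.

\begin{theorem}\label{cstar}
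In the model of Theorem \ref{main}, every Akemann-Doner algebra of density $\cc$ has a commutative C*-subalgebra of density $\kappa$ for every infinite regular $\kappa<\cc$. If $\cc$ is not the successor of a singular cardinal, this holds for every infinite $\kappa<\cc$.
\end{theorem}

\begin{proof}
In each case there are $\B\in[\A]^\kappa$ and $f:\N\to\R$ converging to $\phi(B)$ along every $B\in\B$. We argue as in \cite[Section 6]{GHK}. Let $Q_B(n)=p_{f(n)}$ for $n\in B$, and $Q_B(n)=0$ otherwise. Then $Q_B-P_B\in c_0(M_2)$, so $Q_B\in AD(\A,\phi)$. The projections $Q_B$ for $B\in\B$ commute and are at distance $1$ from one another. Hence they generate a commutative C*-algebra of density $\kappa$.
\end{proof}

\end{document}
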